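# Permanent quantum Mpemba effect without symmetries: a proof for kicked Ising circuits on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quantum Mpemba effect (QME), a subsystem prepared farther from equilibrium overtakes one prepared closer to it. In chaotic systems without symmetries, the evidence that this inversion lasts has come from simulations or from assumptions about the relaxation spectrum. We prove that it lasts forever, in the thermodynamic limit, for the kicked Ising model on the Bethe lattice perturbed by arbitrary weak two-spin gates. The proof covers generic couplings at large coordination number, and couplings near the self-dual point at every coordination number $z\ge5$. These circuits have no local conserved charge and thermalize exponentially fast. For uniform and single-impurity circuits, we construct the leading Ruelle–Pollicott resonance without truncation and obtain a sharp criterion for the QME. With disorder, a permanent QME survives in every realization. Finally, we show that neither the inverse participation ratio nor any other function of the quasienergy distributions can decide the effect, even arbitrarily close to product states.

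***Introduction.—*** A system that starts farther from equilibrium does not always take longer to get there. This anomaly, named after Mpemba [1], is well understood for Markovian dynamics, both classical [2,3] and quantum [4]. Late-time relaxation is set by the slowest mode of the generator, and the state with less weight on that mode wins.

Closed quantum systems have no dissipative generator, and only their subsystems relax. Their quantum Mpemba effect (QME) was first identified in the restoration of a U(1) symmetry [5]. It has since been explained in integrable models [6] and observed with trapped ions [7]; see Ref. [8] for a review. Bhore, Su, Martin, Clerk and Papić [9] then found numerically that no symmetry is needed, not even energy conservation. They linked the effect to the inverse participation ratio (IPR) of the initial state, conjectured that this diagnostic is confined to weakly entangled states, and asked for a general criterion.

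Later work has proposed mechanisms based on hydrodynamics [10] and typical thermalization [11], and has shown numerically that level statistics do not predict crossings [12]. Closest to our work, Yamashika and Hamazaki [13] expanded the reduced state in Ruelle–Pollicott (RP) resonances [14] and identified the overlap with the leading resonance as the criterion. Their framework assumes translation-invariant dynamics. For their chaotic examples, the leading resonance is obtained numerically from a truncated propagator.

The obstacle to a proof is that a permanent crossing requires upper and lower bounds on relaxation at all times. Rigorous results on thermalization typically concern long-time averages [15,16] or special circuits, such as dual-unitary [17,18] and Clifford [19] ones. Can a permanent QME be established for an open set of interacting closed systems with no symmetry?

In this paper we establish it for kicked Ising circuits on a tree. Such circuits have been studied by influence-functional methods [20] and at solvable points [21], whereas our proof needs no solvability. We prove exponential thermalization, turn the criterion of Ref. [13] into a theorem for these circuits, and extend the QME to disordered dynamics. We also show that the IPR fails for weakly entangled states. To our knowledge, this is the first proof of a permanent QME that is stable under generic local perturbations of a closed many-body system. The proofs of Theorems 1–3 are in the Supplemental Material (SM).

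***Kicked Ising model.—*** We place spins 1/2, with Pauli matrices $X_j,Y_j,Z_j$, on the infinite tree of coordination number $z$. One period of the evolution is

$$
U=G\,U_zU_x,\qquad U_z=e^{-i\sum_{\langle jk\rangle}J_{jk}Z_jZ_k-i\sum_jh_jZ_j},\qquad U_x=e^{-i\sum_jb_jX_j}. \tag{1}
$$

The perturbation $G$ is a *weak layer*, defined as follows. Color the bonds with $z$ colors so that each site has one bond of each color. Then apply, color by color, an arbitrary two-spin unitary $g_{jk}$ with $\|g_{jk}-1\|\le\varepsilon$ on every bond. Local operators have a strict light cone, so the dynamics is defined directly in infinite volume.

The fields $h_j$ are arbitrary. For constants $c,\mu\in(0,1)$, we require

$$
|\cos2J_{jk}|\le c,\qquad |\cos2b_j|\le\mu+\varepsilon. \tag{2}
$$

The initial states are

$$
\rho=V\rho_{\rm prod}V^\dagger,\qquad V=U_x^\dagger\,e^{-i\sum_{\langle jk\rangle}K_{jk}Z_jZ_k}\,G'. \tag{3}
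$$

Here $G'$ is another weak layer and $|\cos2(J_{jk}+K_{jk})|\le c$. The state $\rho_{\rm prod}$ is any pure or mixed product state whose polarizations $m_j=\langle Z_j\rangle$ obey $|m_j|\le m_*<1$. For $K=0$ and $G'=1$, Eq. (3) describes product states with Bloch vectors $\mathbf n_j$, and

$$
m_j=n_j^z\cos2b_j+n_j^y\sin2b_j \tag{4}
$$

is the polarization after the first kick.

Fix a tolerance $\eta\in(0,\tfrac12)$. Our results hold in two regimes:

- **(a)** $\mu,c,m_*\in(0,1)$ are arbitrary, and $z\ge z_0(\mu,c,m_*,\eta)$.
- **(b)** $z\ge5$ is arbitrary, $c=m_*=\sqrt\mu$, and $\mu\le\mu_0(\eta)$.

In both, $\varepsilon>0$ is below a threshold that depends only on $z,\mu,c,m_*,\eta$. Regime (a) includes the couplings of the Floquet model in Ref. [9]. It also includes all product states outside two arbitrarily small caps of the Bloch sphere. Regime (b) surrounds the self-dual point $J=b=\pi/4$.

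For a finite subsystem $A$ containing a marked site $0$, we monitor the trace distance

$$
\Delta(t)=\tfrac12\big\|\rho^A(t)-2^{-|A|}\mathbb 1\big\|_1 . \tag{5}
$$

Following Refs. [8,13], two states show a *permanent QME* if $\Delta_1(0)>\Delta_2(0)$ and $\Delta_1(t)<\Delta_2(t)$ at all sufficiently late times. Our first result shows that Eq. (5) uses the correct equilibrium state.

**Theorem 1.** *There are constants $\Lambda<1$ and $C_A$ such that $\Delta(t)\le C_A\Lambda^t$ for all circuits (1)–(2) and all states (3). No nontrivial sum of local terms, with bounded range and bounded coefficients, is conserved by $U$.*

To order two states we need more precise information. Let $\lambda_0$ be $\mu$ or $-\mu$. From now on, every site is either *slow*, with $|\cos2b_j-\lambda_0|\le\varepsilon$, or *fast*, with $|\cos2b_j|\le\mu/2$. Site $0$ is slow. We first consider two cases.

- In the *uniform* case, the circuit and the states are invariant under translations, meaning the color-preserving automorphisms of the tree.
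- In the *impurity* case, $0$ is the only slow site. The couplings, gates and states may otherwise vary arbitrarily in space.

**Theorem 2.** *In both cases there are a real $\lambda$ with $|\lambda-\lambda_0|\le\eta\mu$, a number $\Lambda'<|\lambda|$, and a Hermitian operator $R_A\neq0$, all independent of the state, such that*

$$
\rho^A(t)=2^{-|A|}\mathbb 1+a(\rho)\,\lambda^{t-1}R_A+O(\Lambda'^{\,t}). \tag{6}
$$

*The amplitude $a(\rho)$ is real and obeys $|a(\rho)-m_0|\le\eta m_*$. For $A=\{0\}$ and every $t\ge1$,*

$$
\Big|\,2\Delta(t)\,|\lambda|^{1-t}-|m_0|\,\Big|\le\eta m_* . \tag{7}
$$

Apart from ties in $|a|$, a permanent QME therefore occurs if and only if

$$
\Delta_1(0)>\Delta_2(0)\quad\text{and}\quad|a(\rho_1)|<|a(\rho_2)|. \tag{8}
$$

The late-time ordering is the same for the Frobenius distance and the relative entropy, since both are governed by the leading term of Eq. (6).

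As an example, let $\rho_1$ be a pure product state with $m_0=0$. It has the maximal initial distance, $1-2^{-|A|}$. Let $\rho_2$ be any state (3) with $m_0=m_*$ and a mixed $\rho^A(0)$. This pair satisfies Eq. (8). For a single spin, Eq. (7) shows that the curves cross in the first period and never cross again.

The initial gap can be large even when both states are pure. For pure uniform $\rho_{\rm prod}$, uniform $K$ and $G'=1$,

$$
4\Delta_2(0)^2=m_*^2+(1-m_*^2)\big[1-(1-m_*^2)\sin^22K\big]^z .
$$

If $\sin 2K\ne0$, then $\Delta_2(0)\to m_*/2$ at large $z$, while $\Delta_1(0)=1/2$.

***The role of slow operators.—*** The mechanism is a separation between transverse and longitudinal relaxation. A transverse spin is dephased by all its neighbors. A longitudinal spin commutes with $U_z$, and each kick reduces it only by a factor $\cos2b$. The state with the larger longitudinal polarization is thus the slower one, whatever its initial distance.

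The difficulty is that the neighbors are not a bath. They evolve unitarily and can return what they have absorbed. We control this feedback with a norm on Heisenberg operators that assigns weight $\kappa>1$ to each longitudinal factor and weight $w\ll1$ to each transverse factor. This is in the spirit of the anisotropic spaces used for classical Anosov maps [22].

On a tree, $n$ transverse factors have at least $(z-2)n+2$ outside neighbors that touch exactly one of them. Each such neighbor lowers the norm by a fixed factor. A boundary proportional to the volume can then compensate for everything that happens inside the operator, at any operator size. One period becomes a strict contraction, and the operators $Z_j$ on slow sites are separated from all others by a gap. In the impurity case, $\lambda$ is an isolated eigenvalue of this untruncated propagator. In the uniform case, it is the resonance of the translation-invariant sector.

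***QME in disordered circuits.—*** When many inequivalent sites are slow, they form a band of modes that can interfere, and Eq. (6) need not hold. The QME nevertheless survives.

**Theorem 3.** *For every circuit (1)–(2) whose sites are slow or fast, and for every finite $A\ni0$, there are a pure product state $\rho_1$ and a pure, arbitrarily weakly entangled state $\rho_2$ such that $\Delta_1(0)>\Delta_2(0)$ and $\Delta_1(t)/\Delta_2(t)\to0$ exponentially.*

This is a strong Mpemba effect in the sense of Ref. [3]. It holds in particular for every sufficiently small, spatially arbitrary perturbation of the couplings and gates of the uniform model. There is no disorder average and no exceptional set of circuits. The two states are adapted to the circuit: $\rho_1$ has no weight on the slow band, and $\rho_2$ avoids destructive interference within it at all times.

***Limits of spectral diagnostics.—*** We now test the IPR in the uniform model with $G=1$. Let $\mathcal C$ denote complex conjugation in the $Z$ basis, and let $\Theta=U_x^\dagger\mathcal C$. Then $\Theta^2=1$ and $\Theta U\Theta^{-1}=U^{-1}$. On any finite portion of the lattice, it follows that

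$$
\langle\Theta\psi|U^n|\Theta\psi\rangle=\langle\psi|U^n|\psi\rangle\quad\text{for all }n. \tag{9}
$$

Hence $\psi$ and $\Theta\psi$ have the same quasienergy distribution, and so the same IPR. Since $\Theta$ acts site by site, they also have the same entanglement spectra and the same $\Delta(0)$. However, $U_x\Theta\psi=\mathcal C\psi$. A product state $\Theta\psi$ therefore has $m=n^z$ in place of Eq. (4).

Take $A=\{0\}$ and $\eta<|\sin2b|/2$. Let $\psi_1$ be the uniform product state with

$$
\mathbf n=\big(\sqrt{1-m_*^2},\,-m_*\cos2b,\;m_*\sin2b\big).
$$

Let $\psi_2=\Theta\,e^{-i\varepsilon'\sum_{\langle jk\rangle}Z_jZ_k}\psi_1$, with any $0<\varepsilon'\le\varepsilon$. All four states $\psi_{1,2}$ and $\Theta\psi_{1,2}$ have the form (3), with

$$
m(\psi_1)=m(\Theta\psi_2)=0,\qquad m(\psi_2)=m(\Theta\psi_1)=m_*\sin2b .
$$

In each pair the first state is a product state and the second is entangled, so the first starts farther from equilibrium. Equation (7) now gives the following.

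**Corollary.** *The pair $(\psi_1,\psi_2)$ has $\Delta_1(t)<\Delta_2(t)$ for all $t\ge1$. The pair $(\Theta\psi_1,\Theta\psi_2)$ has $\Delta_1(t)>\Delta_2(t)$ for all $t\ge0$. The two pairs have identical quasienergy distributions, initial distances and initial entanglement spectra.*

Any rule based on these data returns the same answer for both pairs, and so is wrong for one of them. Because $\varepsilon'$ is arbitrarily small, restricting the rule to weakly entangled states does not help. The SM gives a similar counterexample on the chain.

***Conclusions.—*** We proved that a permanent QME occurs throughout an open set of closed, interacting Floquet systems without conserved local charges or lattice symmetries. Where there is a single slow mode, the effect is decided by one amplitude, which equals the polarization after the first kick up to a controlled error. The quasienergy distribution cannot replace this amplitude, because it is blind to time reversal.

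The thresholds $z_0$, $\mu_0$ and $\varepsilon$ are not optimized. The main restriction is geometric: the contraction needs a boundary proportional to the volume, which chains and Euclidean lattices lack. Proving a stable, permanent QME on those lattices, or for time-independent chaotic Hamiltonians, remains open.

---

# Supplemental Material

We first represent the Heisenberg evolution on a weighted space of product operators and show that it contracts. We then prove Theorems 1–3. The last section gives a counterexample to the IPR diagnostic on the chain.

## S1. Heisenberg evolution of words

A *letter* is one of the single-spin operators

$$
\mathbb 1,\qquad \sigma^\pm=\tfrac12(X\pm iY),\qquad D_\varphi=e^{i\varphi Z}\quad(0<\varphi<\pi).
$$

Other angles reduce to these through $D_0=\mathbb 1$ and $D_{\varphi+\pi}=-D_\varphi$. We write $Z=-iD_{\pi/2}$.

A *word* $p$ is a tensor product of letters with a finite number $|p|$ of nonidentity letters, at least one of which is traceless ($Z$ or $\sigma^\pm$). If $p$ has $n_D$ letters $D_\varphi$ and $n_\sigma$ letters $\sigma^\pm$, its weight is

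$$
W(p)=\kappa^{n_D}w^{n_\sigma},\qquad \kappa>1>w>0 .
$$

Let $\mathcal B$ be the Banach space of formal sums $\sum_pc_p\,p$, with norm $\sum_p|c_p|W(p)$. Distinct words are treated as linearly independent, although as operators they are overcomplete. The norm of a linear map $L$ on $\mathcal B$ is $\sup_p\|Lp\|/W(p)$. We embed traceless local operators in $\mathcal B$ through their unique expansion in $\mathbb 1,Z,\sigma^\pm$.

Each layer of the circuit is represented by a rule that sends a word to a finite sum of words. Every rule is an exact operator identity.

**Ising layer $\mathcal Z$.** Let $u$ be the set of sites where $p$ has a letter $\sigma^{\tau_j}$, with $\tau_j=\pm1$. Then

$$
U_z^\dagger\,p\,U_z=e^{2i\sum_{j\in u}\tau_jh_j}\;p\prod_{k\notin u}e^{i\varphi_kZ_k},\qquad \varphi_k=2\sum_{j\in u,\ j\sim k}\tau_jJ_{jk}. \tag{S1}
$$

Bonds inside $u$ drop out because $Z_jZ_k$ commutes with $\sigma_j^\pm\sigma_k^\pm$ for all signs. The result is a phase times a single word. If $u=\emptyset$, it is $p$ itself.

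**Kick $\mathcal X$.** Put $\mu_j=|\cos2b_j|$, and let $\varsigma_j=\pm1$ be the sign of $\cos2b_j$. On each site,

$$
\begin{aligned}
D_\varphi&\mapsto(1-\mu_j)\cos\varphi\;\mathbb 1+\mu_jD_{\varsigma_j\varphi}+\sin2b_j\sin\varphi\,(\sigma^+-\sigma^-),\\
\sigma^\pm&\mapsto\cos^2b_j\,\sigma^\pm+\sin^2b_j\,\sigma^\mp\mp\tfrac i2\sin2b_j\,Z .
\end{aligned} \tag{S2}
$$

Traceless letters produce only traceless letters, so words go to sums of words.

**Weak layer $\mathcal G$.** A gate acting on a pair of letters other than $\mathbb 1\otimes\mathbb 1$ gives

$$
g^\dagger(p_j\otimes p_k)g=p_j\otimes p_k+E,
$$

where $E$ is traceless and has operator norm at most $2\varepsilon$. We expand $E$ in the 15 nonidentity products of $\mathbb 1,Z,\sigma^\pm$. These are mutually orthogonal partial isometries, so each coefficient is at most $2\varepsilon$ in modulus. Each of them contains a traceless letter, so again words go to sums of words.

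All three rules commute with taking adjoints. With $T=\mathcal G\mathcal X\mathcal Z$, a traceless local operator $O$ obeys

$$
\langle O(t)\rangle=F\big(T^{t-1}\mathcal GO\big),\qquad F(p)=\big\langle\mathcal G'\mathcal Z'p\big\rangle_{\rm prod},\qquad t\ge1. \tag{S3}
$$

Here $\mathcal Z'$ is the rule (S1) with $J\to J+K$, and $\mathcal G'$ represents $G'$. The factor $U_x^\dagger$ in Eq. (3) has cancelled the first kick.

**Lemma 1.** *Let $f(p)=\prod_jf(p_j)$, with $f(\mathbb 1)=1$ and $L^{-1}\le f\le L$ on letters, and let $s>1$. If $(\mathcal G-1)p=\sum c_{p'}p'$, then*

$$
\sum|c_{p'}|f(p')\le\delta_\varepsilon\,s^{|p|}f(p),
$$

*where $\delta_\varepsilon$ depends only on $\varepsilon,z,L,s$ and tends to zero with $\varepsilon$.*

*Proof.* Replacing two letters changes $f$ by at most a factor $L^4$. Each gate that acts therefore multiplies the weighted sum by at most $1+30L^4\varepsilon$. Within one color, the number of gates that act is at most the current length of the word, and that length at most doubles. The sum over all terms of $\mathcal Gp$ is thus at most $(1+30L^4\varepsilon)^{2^z|p|}f(p)$. The term that uses no $E$ is $p$ itself. We may take

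$$
\delta_\varepsilon=\sup_{n\ge1}s^{-n}\big[(1+30L^4\varepsilon)^{2^zn}-1\big],
$$

which tends to zero. ∎

## S2. The contraction estimate

**Lemma 2.** *Let $u$ be a finite nonempty set of sites. Let $n_1$ count the sites outside $u$ with exactly one neighbor in $u$, and $n_2$ those with at least two. Then $n_1\ge(z-2)|u|+2$ and $n_2\le|u|$.*

*Proof.* The bonds touching $u$ form a finite forest. Its leaves are the $n_1$ sites, and the sites of $u$ have degree $z$. Each component has $2+\sum(\deg-2)$ leaves, where the sum runs over its other vertices. This gives the first bound. The forest has $|u|+n_1+n_2$ vertices and at least $n_1+2n_2$ edges. It has fewer edges than vertices, which gives the second bound. ∎

We first set $\varepsilon=0$ and define

$$
\chi=1-\mu+\mu\kappa+2w,\qquad \omega=2w/\kappa,
$$

$$
r=\max\Big\{(1-\mu)c+\mu\kappa+2w,\ \ \chi/\kappa,\ \ \sqrt{1-(1-c^2)(1-m_*^2)}\Big\},
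$$

$$
q=r^{z-2}\chi\,\big(1+\kappa/2w\big).
$$

To bound $F$, let $f(\sigma^\pm)=\frac12$ and $f(D_\varphi)=(\cos^2\varphi+m_*^2\sin^2\varphi)^{1/2}$. Then $|\langle p\rangle_{\rm prod}|\le f(p)$.

Both $\|\mathcal X\mathcal Zp\|/W(p)$ and $f(\mathcal Z'p)/W(p)$ are products over sites. By Eq. (S2), the image of $D_\varphi$ has norm at most $(1-\mu_j)|\cos\varphi|+\mu_j\kappa+2w$, which increases with $\mu_j$. The site factors are therefore bounded as follows.

| Letter of $p$ at site $j$ | Factor in $\lVert\mathcal X\mathcal Zp\rVert/W(p)$ | Factor in $f(\mathcal Z'p)/W(p)$ |
|---|---|---|
| $\mathbb 1$, no neighbor in $u$ | $1$ | $1$ |
| $\mathbb 1$, one neighbor in $u$ | $r$ | $r$ |
| $\mathbb 1$, several neighbors in $u$ | $\chi$ | $1$ |
| any $D_\varphi$ | $\chi/\kappa\le r$ | $1/\kappa\le r$ |
| $\sigma^\pm$ | $1+\kappa/2w$ | $1/2w$ |
| $Z$, when $u=\emptyset$ | $\mu_j+\omega$ | $m_*/\kappa$ |

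In the second row we used $\varphi_j=\pm2J$ for $\mathcal Z$ and $\varphi_j=\pm2(J+K)$ for $\mathcal Z'$.

Suppose $r,q<1$. If $u\neq\emptyset$, Lemma 2 bounds both products by

$$
r^{n_1}\chi^{n_2}(1+\kappa/2w)^{|u|}\le r^2q^{|u|}\le r^2q .
$$

If $u=\emptyset$, the word contains a letter $Z$. Altogether,

$$
\frac{\|\mathcal X\mathcal Zp\|}{W(p)}\le
\begin{cases}
r^2q, & u\ne\emptyset,\\
r(\mu+\omega), & u=\emptyset,\ |p|\ge2,\\
\mu_j+\omega, & p=Z_j,
\end{cases}
\qquad
\frac{f(\mathcal Z'p)}{W(p)}\le\max\Big\{r^2q,\frac{m_*}\kappa\Big\}. \tag{S4}
$$

We also have $\|\mathcal X\mathcal ZZ_j-\cos(2b_j)Z_j\|\le\omega\kappa$.

**Choice of weights.** There is a $\gamma<1$ such that, for any $\zeta>0$, we can arrange

$$
r,q<1,\qquad\omega<\zeta\mu,\qquad r^2q<m_*/\kappa,\qquad\max\{r^2q,\ r(\mu+\omega),\ \mu/2+\omega\}<\gamma\mu. \tag{S5}
$$

In regime (a), choose $\kappa>1$ with $(1-\mu)c+\mu\kappa<1$. As $w\to0$, $r$ tends to some $r_0<1$. Fix $\gamma$ with $\max\{r_0,\frac12\}<\gamma<1$. Then take $w$ small, and finally take $z$ large, so that $q$ is as small as needed.

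In regime (b), take $\kappa=\mu^{-1/2}$, $w=\mu^{3/4}$ and $\gamma=3/4$. As $\mu\to0$,

$$
r=O(\mu^{1/2}),\qquad \chi=O(1),\qquad \omega=2\mu^{5/4},\qquad m_*/\kappa=\mu .
$$

For $z\ge5$ this gives $q=O(\mu^{(z-2)/2-5/4})=O(\mu^{1/4})$ and $r^2q=O(\mu^{5/4})$. Hence Eq. (S5) holds for small $\mu$.

**Restoring $\varepsilon$.** The inequalities (S5) are strict. They therefore persist when the bound $\mu_j\le\mu$ in the table is relaxed to $\mu_j\le\mu+\varepsilon$, for small $\varepsilon$.

Choose $s>1$ with $sr<1$ and $s^zq<1$. Giving each nonidentity output letter an extra weight $s$ multiplies the entries below the first row of the table by at most $s$. Both products then remain at most $1$. Lemma 1, applied to $W$ and to $f$, yields

$$
\|T-\mathcal X\mathcal Z\|\le\delta_\varepsilon,\qquad\|F-F|_{G'=1}\|\le\delta_\varepsilon .
$$

For small enough $\varepsilon$, we conclude that

$$
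\|T\|\le\mu(1+2\zeta),\qquad\|F\|\le2m_*/\kappa,\qquad|F(Z_j)-m_j|\le\zeta m_* . \tag{S6}
$$

Lemma 1 also gives $\|\mathcal GO-O\|\le\zeta\|O\|$ for traceless single-site $O$.

## S3. Thermalization and absence of charges

Choose $\zeta$ so that $\Lambda=\mu(1+2\zeta)<1$. By Eqs. (S3) and (S6), every Pauli string $P\neq\mathbb 1$ obeys

$$
|\langle P(t)\rangle|\le\|F\|\,\|\mathcal GP\|\,\Lambda^{t-1}.
$$

Summing over the strings in $A$ proves the first claim of Theorem 1.

Next, let $Q=\sum_{P\ne\mathbb 1}Q_PP$ have bounded coefficients and bounded range, so that each string occupies at most $\ell$ sites. Define $Q(O)=\sum_PQ_P\,\mathrm{tr}(PO)$, with the normalized trace.

A word $p$ overlaps with at most a constant times $|p|$ of these strings, and with none if $n_\sigma>\ell$. Since $\kappa>1$, it follows that $|Q(p)|\le{\rm const}\times W(p)$. Thus $Q$ is a bounded functional on $\mathcal B$. If $Q$ is conserved, then

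$$
Q_P=Q\big(P(t)\big)=Q\big(\mathcal X\mathcal ZT^{t-1}\mathcal GP\big)\xrightarrow{t\to\infty}0 .
$$

So $Q=0$, which completes the proof of Theorem 1. ∎

## S4. The slow subspace

From here on, $C$ denotes constants that depend only on $\gamma$, and $\zeta$ is small in terms of $\gamma$ and $\eta$.

Write $\mathcal B=\mathcal B_0\oplus\mathcal B'$, where $\mathcal B_0$ is spanned by the $Z_j$ on slow sites and $\mathcal B'$ by all other words. Define $T_*$ to equal $\lambda_0$ on $\mathcal B_0$ and $\mathcal X\mathcal Z$ on $\mathcal B'$. By Sec. S2, for small $\varepsilon$,

$$
T_*=\begin{pmatrix}\lambda_0&B_1\\0&B_2\end{pmatrix},\qquad\|B_1\|,\|B_2\|\le\gamma\mu,\qquad\|T-T_*\|\le2\zeta\mu .
$$

The spectral projection $\Pi_*$ of $T_*$ at $\lambda_0$ has range $\mathcal B_0$ and satisfies $(T_*-\lambda_0)\Pi_*=0$.

Put $\Lambda'=(1+\gamma)\mu/2$. Consider the two disjoint discs $|\xi|<\Lambda'$ and $|\xi-\lambda_0|<(1-\gamma)\mu/4$. Outside them, the triangular form gives $\|(\xi-T_*)^{-1}\|\le C/\mu$. By the Neumann series, the resolvent of $T$ exists there too and differs from that of $T_*$ by at most $C\zeta/\mu$.

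Let $\Pi$ be the spectral projection of $T$ for the second disc. Integrating around the two circles gives

$$
\|\Pi-\Pi_*\|\le C\zeta,\qquad\|(T-\lambda_0)\Pi\|\le C\zeta\mu,\qquad\|T^n(1-\Pi)\|\le C\Lambda'^{\,n}. \tag{S7}
$$

For $v\in\mathcal B_0$ we have $\|\Pi v-v\|\le C\zeta\|v\|$. Moreover, $\Pi\Pi_*$ is within $C\zeta$ of the identity on the range of $\Pi$. Hence $\Pi$ maps $\mathcal B_0$ isomorphically onto that range.

Identify $\mathcal B_0$ with $\ell^1$ of the slow sites, through $v=\sum_jv_jZ_j$. Define a matrix $M$, vectors $v^O$ and amplitudes $a_j$ by

$$
T\Pi v=\Pi Mv,\qquad\Pi\mathcal GO=\Pi v^O,\qquad a_j(\rho)=F(\Pi Z_j).
$$

The contours are symmetric about the real axis, so $\Pi$ commutes with taking adjoints. Thus $M$ and $a_j$ are real, and so is $v^O$ for Hermitian $O$. Equations (S6) and (S7) imply

$$
\|M-\lambda_0\|\le C\zeta\mu,\qquad|a_j-m_j|\le C\zeta m_* . \tag{S8}
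$$

Equation (S3) becomes

$$
\langle O(t)\rangle=\sum_ja_j(\rho)\,\big(M^{t-1}v^O\big)_j+\mathcal E_O(t),\qquad|\mathcal E_O(t)|\le\frac{Cm_*}{\kappa}\,\big\|(1-\Pi)\mathcal GO\big\|\,\Lambda'^{\,t-1}. \tag{S9}
$$

**Proof of Theorem 2.** In the impurity case, $M$ is a number $\lambda$. In the uniform case, translations act transitively on sites and commute with $T$ and $\Pi$. All $a_j$ are then equal, and all columns of $M$ have the same sum $\lambda$. In both cases the first term of Eq. (S9) equals

$$
a_0(\rho)\,\lambda^{t-1}\sum_jv_j^O .
$$

By Eq. (S8), $|\lambda-\lambda_0|\le C\zeta\mu$, so $|\lambda|>\Lambda'$. This proves Eq. (6), with $a=a_0$ and

$$
R_A=2^{-|A|}\sum_{P\ne\mathbb 1}\Big(\sum_jv_j^P\Big)P ,
$$

where $P$ runs over the Pauli strings in $A$.

For $O=Z_0$ we have $\|\mathcal GZ_0-Z_0\|\le\zeta\kappa$ and $\Pi_*Z_0=Z_0$. Therefore $v^{Z_0}$ is within $C\zeta$ in $\ell^1$ of the unit vector at site $0$, and $\|(1-\Pi)\mathcal GZ_0\|\le C\zeta\kappa$. In particular, $R_A\neq0$.

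For $O=X_0$ or $Y_0$, the norm is already small: $\|O\|=2w\le\zeta\kappa$. Thus $\|v^O\|_{\ell^1}\le C\zeta$ and $\|(1-\Pi)\mathcal GO\|\le C\zeta\kappa$.

By Eq. (S9), the Bloch vector of site $0$ differs from $\lambda^{t-1}m_0\hat{\mathbf z}$ by at most $C\zeta m_*|\lambda|^{t-1}$, for every $t\ge1$. Its length is $2\Delta(t)$. Choosing $C\zeta\le\eta$ proves Eq. (7) and the remaining bounds. ∎

## S5. Disordered circuits

We first show that the amplitudes $a_j$ can be prescribed. Fix $G'$ and set $K=0$. Take pure spins with Bloch vectors $(\sqrt{1-m_j^2},0,m_j)$, with $m_j=0$ on fast sites. The slow polarizations range over a cube $|m_j|\le m_*$, which is convex and compact in the product topology.

Each $a_j$ is continuous on this cube. Indeed, $\Pi Z_j$ is a norm limit of finite sums of words, $\|F\|$ is uniformly bounded, and each $F(p)$ depends continuously on finitely many polarizations.

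By Eq. (S8), $|a_j-m_j|\le m_*/2$. For any target with $|\alpha_j|\le m_*/2$, the map

$$
m\mapsto m-a(m)+\alpha
$$

therefore sends the cube continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point, and there $a(m)=\alpha$.

For $\rho_1$, take $G'=1$ and $\alpha=0$. This is a pure product state, and Eq. (S9) gives $\Delta_1(t)=O(\Lambda'^{\,t})$.

For $\rho_2$, let $G'$ be a single gate $e^{-i\varepsilon'Z_jZ_k}$ on a bond leaving $A$, with $0<\varepsilon'\le\varepsilon$. Since $|m_j|,|m_k|<1$, this gate makes $\rho^A(0)$ mixed. Only pure states attain the maximal trace distance, so $\Delta_2(0)<\Delta_1(0)$.

It remains to choose the target for $\rho_2$. Set $v(t)=M^{t-1}v^{Z_0}$. By Eq. (S8),

$$
\|v(t)\|_{\ell^1}\ge\tfrac12\Lambda_2^{\,t-1},\qquad\Lambda_2=\mu(1-C\zeta)>\Lambda' .
$$

We use Ball's plank theorem [23], a known tool for bounding operator orbits from below [24]. Let $\phi_1,\dots,\phi_n$ be norm-one functionals on a real normed space, and let $d_1,\dots,d_n>0$ have sum at most $1$. The theorem states that some $x$ in the unit ball satisfies $|\phi_t(x)|\ge d_t$ for every $t$.

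Apply it in $\ell^\infty$, with $\phi_t=v(t)/\|v(t)\|_{\ell^1}$ and $d_t=1/(2t^2)$. By weak-* compactness of the unit ball, a single $x$ works for all $t\ge1$. Choose $\alpha=m_*x/2$. Equation (S9) then gives

$$
2\Delta_2(t)\ge|\langle Z_0(t)\rangle|\ge\frac{m_*}{8t^2}\,\Lambda_2^{\,t-1}-O(\Lambda'^{\,t}).
$$

Hence $\Delta_1(t)/\Delta_2(t)=O\big(t^2(\Lambda'/\Lambda_2)^t\big)$, which proves Theorem 3. ∎

## S6. Failure of the IPR on the chain

Consider the infinite chain with $J=b=\pi/4$, arbitrary $h_j$, $G=1$ and $A=\{0\}$. The following is a simple case of the solvability found in Ref. [17].

Suppose the rightmost letter of a word is $\sigma^\pm$. Equation (S1) places a $Z$ on the next site, and Eq. (S2) turns it into a combination of $\sigma^\pm$. The right edge therefore advances by one site per period.

Now let the spins $j\ge1$ initially point along $x$, unentangled from the rest. Any word ending in $Z_j$ with $j\ge1$ has zero expectation value after the first kick. The only component of the Bloch vector at site $0$ that survives for $t\ge1$ is then $\langle Z_0(1)\rangle$. Thus

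$$
\Delta(t)=\tfrac12|\langle Z_0(1)\rangle|\,\delta_{t,1}\qquad(t\ge1).
$$

Let $\psi_1$ have all spins along $x$, except that spin $0$ has Bloch vector $(\sqrt{1-m^2},0,m)$ with $0<m<1$. Let $\psi_2=\Theta e^{-i\varepsilon'Z_{-1}Z_0}\psi_1$, with small $\varepsilon'>0$.

Then $\langle Z_0(1)\rangle=0$ for $\psi_1$ and $\Theta\psi_2$, while $\langle Z_0(1)\rangle=m$ for $\psi_2$ and $\Theta\psi_1$. In both pairs the first state starts farther from equilibrium. In $(\psi_1,\psi_2)$ it reaches equilibrium one period before its partner. In $(\Theta\psi_1,\Theta\psi_2)$ it reaches equilibrium one period after. By Eq. (9), the two pairs have the same quasienergy distributions on every finite chain.
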